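\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniform sublevel set and van der Corput estimates]{Uniform sublevel set and van der Corput estimates for linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all differential operators $P(\partial)$ with constant real coefficients for which the inequality $P(\partial)u\ge1$ alone forces the sublevel sets $\{|u|\le\eps\}$ to be small, and all those for which it forces $\int e^{i\lambda u}$ to decay. The first class consists of the products of ordinary differential operators in real directions, and the second is an explicit subclass. In both problems there is either a power saving or no decay at all. This completes, for every order and dimension, the results of Carbery, Christ and Wright on mixed derivatives and the Laplacian. We also solve the local sublevel set problem, on a dense open set, for every second order operator with smooth coefficients.
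\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a nonempty bounded convex open set, and let $P$ be a nonconstant real polynomial in $n$ variables. We study what can be deduced about a smooth real function $u$ from the single inequality
\begin{equation}\label{eq:ineq}
P(\partial)u\ge1\quad\text{on }\Omega,
\end{equation}
where $\partial=(\partial_1,\dots,\partial_n)$. Taking suprema over all such $u$, put
\[
S_P(\eps)=\sup_u\big|\{x\in\Omega:|u(x)|\le\eps\}\big|,
\qquad
I_P(\lambda)=\sup_u\left|\int_\Omega e^{i\lambda u(x)}\ud x\right|.
\]

\begin{problem}[Uniform sublevel set problem]\label{Q1}
For which $P$ does $S_P(\eps)$ tend to zero as $\eps\to0$?
\end{problem}

\begin{problem}[Van der Corput's lemma in higher dimensions]\label{Q2}
For which $P$ does $I_P(\lambda)$ tend to zero as $\lambda\to\infty$?
\end{problem}

For $n=1$ and $P(\xi)=\xi^d$ it is classical that $S_P(\eps)\ll\eps^{1/d}$, and van der Corput's lemma gives $I_P(\lambda)\ll\lambda^{-1/d}$ when $d\ge2$. The study of both problems in several variables was begun by Carbery, Christ and Wright \cite{CCW}; see also \cite{CW}, and \cite{Green} for a discussion of general operators. They obtained a power saving in Problem \ref{Q1} for every mixed derivative $\partial^\beta$, and in Problem \ref{Q2} when some entry of $\beta$ is at least $2$. They also showed that the Laplacian admits no uniform sublevel set estimate. Green \cite{Green} extended this failure to the heat operator, and weaker substitutes for the missing estimates were found in \cite{Stb,Green}. In one variable, Bober, Klurman and Shala \cite{BKS} proved that $S_P(\eps)\ll\eps^{1/\deg P}$ in the presence of arbitrary lower order terms.

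Other work has imposed further conditions on $u$, such as bounded complexity \cite{PSS,Gressman} or convexity \cite{Carbery,CY}, or has sought the best exponent for a given mixed derivative, as in the recent paper of Chen, Silier and Zhang \cite{CSZ}. To our knowledge, the answers to Problems \ref{Q1} and \ref{Q2} were known only for the operators listed above and for those that reduce directly to them. We answer both for every $P$.

Call $P$ \emph{split} if
\begin{equation}\label{eq:split}
P(\xi)=c\prod_{j=1}^k p_j(v_j\cdot\xi),
\end{equation}
where $c\ne0$ is real, the $v_j\in\R^n$ are pairwise nonparallel unit vectors, and the $p_j$ are monic nonconstant real polynomials in one variable. The number $k$ may exceed $n$.

\begin{theorem}\label{thm:sublevel}
Let $P$ be a nonconstant real polynomial.
\begin{enumerate}
\item If $P$ is split, then $S_P(\eps)\ll\eps^\delta$ for some $\delta=\delta(P)>0$.
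\item If $P$ is not split, then $S_P(\eps)=|\Omega|$ for every $\eps>0$. This remains true if the supremum is restricted to solutions of $P(\partial)u=1$ on all of $\R^n$.
\end{enumerate}
\end{theorem}

The answer to Problem \ref{Q2} involves two more conditions.

\begin{theorem}\label{thm:vdc}
Suppose that
\begin{itemize}
\item[(i)] $P$ is split, as in \eqref{eq:split};
\item[(ii)] $p_j(0)=0$ for every $j$;
\item[(iii)] some $p_j$ has degree at least $2$, or $v_1,\dots,v_k$ are linearly dependent.
\end{itemize}
Then $I_P(\lambda)\ll\lambda^{-\delta}$ for some $\delta=\delta(P)>0$. For every other nonconstant real $P$ we have $\liminf_{\lambda\to\infty}I_P(\lambda)>0$.
\end{theorem}

In both theorems the implied constants depend only on $P$ and on an upper bound for the diameter of $\Omega$. We make no attempt to optimize $\delta$. For homogeneous $P$, Theorem \ref{thm:vdc} says that van der Corput's lemma holds exactly when $P$ is a product of linearly dependent real linear forms. In general, lower order terms can change both answers, as the following examples in the plane show.

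\begin{center}
\begin{tabular}{l|c|c}
$P(\partial)$ & $S_P(\eps)\to0$ & $I_P(\lambda)\to0$\\ \hline
$\partial_1\partial_2$ & yes & no\\
$\partial_1\partial_2+1$ & no & no\\
$\partial_1\partial_2(\partial_1+\partial_2)$ & yes & yes\\
$\partial_1^2(\partial_2-1)$ & yes & no\\
$\partial_1^2\partial_2(\partial_2-1)$ & yes & yes
\end{tabular}
\end{center}

\subsection{Application to log-integrability}
The estimate of \cite{BKS} yields uniform integrability of $\log|u|$ near the zeros of $u$, which is used there to compute Mahler measures. Theorem \ref{thm:sublevel} shows exactly how far this extends to several variables.

\begin{corollary}\label{cor:log}
Let $0<\eps\le1/2$. The supremum of
\[
\int_{\{x\in\Omega\,:\,|u(x)|\le\eps\}}\log\frac1{|u(x)|}\ud x
\]
over all $u$ satisfying \eqref{eq:ineq} is $O(\eps^\delta)$ for some $\delta>0$ if $P$ is split, and is infinite otherwise.
\end{corollary}

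\subsection{Variable coefficients}
For operators of order at most two we can allow arbitrary smooth coefficients. Up to the natural changes of variables, the mixed derivatives are then the only examples.

\begin{theorem}\label{thm:variable}
Let $L$ be a linear differential operator of order at most two with smooth real coefficients on an open set $O\subset\R^n$, not identically zero on any nonempty open subset. Every point of a dense open subset of $O$ has a neighbourhood $U$ on which one of the following holds.
\begin{itemize}
\item[(A)] In suitable smooth coordinates $Lu=a\,\partial^\beta(bu)$, where $|\beta|\le2$ and $a,b$ are smooth and nonvanishing. Moreover $|\{x\in U:|u|\le\eps\}|\ll\eps^\delta$ for some $\delta>0$, uniformly over all smooth $u$ with $Lu\ge1$ on $U$.
\item[(B)] For every $\eps>0$ there is a smooth $u$ with $Lu\ge1$ on $U$ and $|\{x\in U:|u|>\eps\}|<\eps$.
\end{itemize}
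\end{theorem}

For instance, if $X$, $Y$ and $[X,Y]$ are pointwise linearly independent vector fields, then only (B) can occur for $L=XY$.

\section{Roadmap of the proofs}

The positive results are proved by removing the factors in \eqref{eq:split} one at a time, following the scheme of \cite{CCW}. To remove $p(v\cdot\xi)$, we replace $u(x)$ by a combination $\sum_i c_iu(x+t_iv)$ which is a positive average of $p(v\cdot\partial)u$. For sublevel sets any real $c_i$ are allowed, and generalized divided differences suffice (Lemma \ref{lem:divided}).

For oscillatory integrals, the Cauchy--Schwarz inequality produces only the coefficients $\pm1$. Ordinary iterated differences are of no use when $p$ has nonzero roots, since they do not annihilate the solutions of $p(\partial)g=0$, and these may be arbitrarily large. In Lemma \ref{lem:difference} we instead take differences along a sequence of nonlinear flows. Each flow is chosen to annihilate one more solution, and widely separated step sizes keep the average positive. This works whenever $p(0)=0$.

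For the negative part of Theorem \ref{thm:sublevel}, we show that the solutions of $P(\partial)h=0$ are dense in measure whenever $P$ is not split (Proposition \ref{prop:dense}). Approximation on a union of disjoint slabs also underlies the counterexamples in \cite{CCW,Green}. Here the direction of the slabs is dictated by a complex zero of the principal symbol, and the approximation comes from Carlson's theorem applied along a curve in the variety $P=0$. The remaining counterexamples, including those for Theorem \ref{thm:variable}, are explicit.

We record one fact for repeated use. The set $\Omega_r=\{x:\operatorname{dist}(x,\R^n\setminus\Omega)>r\}$ is convex and open (possibly empty), and $|\Omega\setminus\Omega_r|\ll r$. Hence, if $|f|\le1$ and $|y|\le r$, then
\begin{equation}\label{eq:shift}
\int_{\Omega_r}f(x+y)\ud x=\int_\Omega f(x)\ud x+O(r).
\end{equation}
The constants depend only on $n$ and on an upper bound for the diameter of $\Omega$.

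\section{Differences adapted to an ordinary differential operator}\label{sec:ode}

Fix a monic real polynomial $p$ of degree $d\ge1$. Constants in this section may depend on $p$. We use the local factorization of $p(\partial)$ into first order operators together with Rolle's theorem. This device goes back to P\'olya \cite{Polya} and was applied to sublevel sets in \cite{BKS}.

For $0\le j<d$, let $\gamma_j$ solve $p(\partial)\gamma_j=0$ with $\gamma_j^{(i)}(0)=\delta_{ij}$ for $0\le i<d$. Let $\gamma_d$ solve $p(\partial)\gamma_d=1$ with zero initial data. Then $\gamma_j(t)=t^j/j!+O(t^{j+1})$ for $0\le j\le d$. Near $t=0$, define
\begin{equation}\label{eq:Dj}
D_0g=\frac g{\gamma_0},\qquad w_j=(D_j\gamma_{j+1})',\qquad D_{j+1}g=\frac{(D_jg)'}{w_j}\qquad(0\le j<d).
\end{equation}
By induction, $D_j$ has order $j$ and its leading coefficient equals $1$ at the origin, $w_j(0)=1$, and
\[
D_j\gamma_i=0\quad(i<j),\qquad D_j\gamma_j=1.
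\]
Fix a small $r_0>0$ such that $\gamma_0$ and all the $w_j$ take values in $[1/2,2]$ on $[-r_0,r_0]$. On this interval $D_d=p(\partial)$, because both operators have order $d$, have the same kernel, and send $\gamma_d$ to $1$.

\begin{lemma}\label{lem:divided}
Let $r>0$ be small enough, and let $t_0,\dots,t_d\in[0,r]$ have pairwise distances at least $\eta>0$. There are real numbers $c_i\ll\eta^{-d(d+1)/2}$ such that $\sum_ic_ig(t_i)\ge1$ for every smooth $g$ with $p(\partial)g\ge1$ on $[0,r]$.
\end{lemma}

\begin{proof}
The quotient of $\det(\gamma_j(t_i))$ by the Vandermonde determinant is the determinant of the divided differences $[t_0,\dots,t_i]\gamma_j$. As $r\to0$ this tends to $\det(\gamma_j^{(i)}(0)/i!)\ne0$. Thus $|\det(\gamma_j(t_i))|\gg\eta^{d(d+1)/2}$.

Let $\sum_ja_j\gamma_j$ interpolate $g$ at the points $t_i$. By Cramer's rule, $a_d=\sum_ic_ig(t_i)$ with $c_i$ independent of $g$ and of the stated size. The function $g-\sum_ja_j\gamma_j$ has $d+1$ zeros. Applying Rolle's theorem $d$ times by way of \eqref{eq:Dj}, we find that $p(\partial)g-a_d$ has a zero in $[0,r]$. Hence $a_d\ge1$.
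\end{proof}

The next lemma is the main ingredient of Theorem \ref{thm:vdc}.

\begin{lemma}\label{lem:difference}
Suppose that $p(0)=0$. There is $C>0$ with the following property. Let $r>0$ be small enough, let $U\subset\R^n$ be a bounded open set, and let $G:U\times[0,2r]\to\R$ be continuous. Then there is a functional $\Lambda g=\sum_{i=1}^{2^d}\pm g(t_i)$, with all $t_i\in[0,2r]$, such that
\begin{itemize}
\item[(a)] $\Lambda g\ge r^C$ for every smooth $g$ with $p(\partial)g\ge1$ on $[0,2r]$;
\item[(b)] with a constant depending only on $p$ and on an upper bound for $|U|$,
\[
\left|\frac1r\int_0^r\!\!\int_Ue^{iG(x,t)}\ud x\ud t\right|^{2^d}\ll\left|\int_Ue^{i\Lambda G(x,\cdot)}\ud x\right|+r.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $p(0)=0$, we have $\gamma_0=1$ and $D_0g=g$.

\emph{Construction.} We define operators $\Lambda_j$, depending on small parameters $h_1,\dots,h_j$, with the following property: for smooth $g$, the quotient $\Lambda_jg(t)/(h_1\cdots h_j)$ extends smoothly to a neighbourhood of the origin in $(t,h_1,\dots,h_j)$, and equals $D_jg(t)$ when all the $h_i$ vanish. Start with $\Lambda_0g=g$. Given $\Lambda_{j-1}$, put
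\[
\phi_j(t)=\frac{\Lambda_{j-1}\gamma_j(t)}{h_1\cdots h_{j-1}}.
\]
When the $h_i$ vanish we have $\phi_j'=w_{j-1}$. Therefore $1/2\le\phi_j'\le2$ and $\phi_j''\ll1$ in a fixed neighbourhood of the origin in all the variables. Define
\[
T_j^h(t)=\phi_j^{-1}(\phi_j(t)+h),\qquad
\Lambda_jg(t)=\Lambda_{j-1}g\big(T_j^{h_j}(t)\big)-\Lambda_{j-1}g(t).
\]
The map $T_j^0$ is the identity, and $\partial_hT_j^h=1/\phi_j'$ at $h=0$. So \eqref{eq:Dj} gives the required property for $\Lambda_j$. Clearly $\Lambda_jg(t)$ is a signed sum of $2^j$ values of $g$, and
\begin{equation}\label{eq:mass}
\Lambda_j\gamma_j=h_1\cdots h_j.
\end{equation}
For small $t$ and small $h,h'\ge0$ we also have
\begin{equation}\label{eq:flow}
T_j^h\circ T_j^{h'}=T_j^{h+h'},\qquad \tfrac12h\le T_j^h(t)-t\le2h,\qquad (T_j^h)'=1+O(h).
\end{equation}
Put $H_j=r^{2(d-j+1)}$. We shall take $\Lambda g=\Lambda_dg(t)$ for suitable $h_j\in[rH_j,H_j]$ and $t\in[0,r]$.

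\emph{Proof of (a), for every such choice.} Write $s_j=2(h_1+\dots+h_j)$. For small $r$ we have $h_j/2\ge s_{j-1}$ and $s_d\le r$. We claim that for $0\le t\le2r-s_j$ there is a positive measure $\nu_{j,t}$ on $[t,t+s_j]$ such that, for every smooth $g$,
\[
\Lambda_jg(t)=\int D_jg\ud\nu_{j,t}.
\]
By \eqref{eq:mass}, such a measure has mass $h_1\cdots h_j$, whatever the value of $t$.

For $j=0$ take the point mass at $t$. Assume the claim for $j-1$, and let $t'=T_j^{h_j}(t)$. By \eqref{eq:flow} we have $t'\ge t+s_{j-1}$ and $t'+s_{j-1}\le t+s_j$. The measures $\nu_{j-1,t}$ and $\nu_{j-1,t'}$ have equal mass, so
\[
\Lambda_jg(t)=\frac1{h_1\cdots h_{j-1}}\iint\left(\int_a^bw_{j-1}(s)D_jg(s)\ud s\right)\ud\nu_{j-1,t}(a)\ud\nu_{j-1,t'}(b).
\]
Here $a\le b$ throughout, which proves the claim. The case $j=d$ gives $\Lambda_dg(t)\ge h_1\cdots h_d\ge r^C$ whenever $p(\partial)g\ge1$.

\emph{Proof of (b).} Let
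\[
F_j(x,t)=e^{i\Lambda_jG(x,t)},\qquad A_j=\left|\frac1r\int_0^r\!\!\int_UF_j(x,t)\ud x\ud t\right|,
\]
where $\Lambda_j$ acts in the variable $t$. Suppose that $h_1,\dots,h_{j-1}$ have been chosen. If $|f|\le1$ and $0\le h\le H_j$, then \eqref{eq:flow} and $H_j\le r^2$ give
\begin{equation}\label{eq:invariance}
\frac1r\int_0^rf(T_j^h(t))\ud t=\frac1r\int_0^rf(t)\ud t+O(r).
\end{equation}
We apply this to $F_{j-1}(x,\cdot)$, average over $h$, and use the Cauchy--Schwarz inequality to get
\[
A_{j-1}^2\ll\frac1r\int_0^r\!\!\int_U\left|\frac1{H_j}\int_0^{H_j}F_{j-1}(x,T_j^h(t))\ud h\right|^2\ud x\ud t+r.
\]
Expand the square. The group law in \eqref{eq:flow} and a second use of \eqref{eq:invariance} remove the smaller of the two shifts, and we obtain
\[
A_{j-1}^2\ll\frac1{H_j}\int_0^{H_j}\left|\frac1r\int_0^r\!\!\int_UF_{j-1}(x,T_j^h(t))\overline{F_{j-1}(x,t)}\ud x\ud t\right|\ud h+r.
\]
The range $h<rH_j$ contributes $O(r)$. Hence some $h_j\in[rH_j,H_j]$ satisfies $A_{j-1}^2\ll A_j+r$. After $d$ steps we have $A_0^{2^d}\ll A_d+r$. Finally, choose $t\in[0,r]$ with $|\int_UF_d(x,t)\ud x|\ge A_d$.
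\end{proof}

\section{Approximation in measure}

For $\zeta\in\C^n$ write $e_\zeta(x)=e^{\zeta\cdot x}$, where the product $\zeta\cdot x$ is bilinear.

\begin{proposition}\label{prop:dense}
Let $Q\in\C[\zeta_1,\dots,\zeta_n]$ be irreducible and not a polynomial in a single real linear form. Let $V=\{\zeta\in\C^n:Q(\zeta)=0\}$, and let $B\subset\R^n$ be a closed ball. Then every continuous function on $B$ is a limit in measure of linear combinations of the $e_\zeta$ with $\zeta\in V$.
\end{proposition}

Let $m=\deg Q$, and let $Q_m$ be the homogeneous part of $Q$ of degree $m$. The proposition rests on the following lemma, which allows solutions to jump across certain hyperplanes.

\begin{lemma}\label{lem:jump}
Suppose that $\theta\in\C^n$ satisfies $Q_m(\theta)=0$ and $N=\Re\theta\ne0$. For $c\in\R$ and $\eta>0$ put $K_\pm=\{x\in B:\pm(N\cdot x-c)\ge\eta\}$. Let $\mu$ be a complex measure on $K_+\cup K_-$ with $\int e_\zeta\ud\mu=0$ for all $\zeta\in V$. Then $\int_{K_+}e_\zeta\ud\mu=0$ for all $\zeta\in V$.
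\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:dense}, given Lemma \ref{lem:jump}]
Let $\Gamma$ be the space of $y\in\R^n$ for which $y\cdot\nabla Q$ vanishes identically. By hypothesis $\dim\Gamma\le n-2$, so the hypersurface $Q_m=0$ is not contained in $\Gamma+i\Gamma$. This hypersurface is invariant under multiplication by $i$. It therefore contains a point $\theta$ with $N=\Re\theta\notin\Gamma$.

Let $\mathcal X$ be the closure in measure of the span of $\{e_\zeta:\zeta\in V\}$, and fix $\zeta\in V$. By Lemma \ref{lem:jump} and the Hahn--Banach theorem, $\mathbf 1_{K_+}e_\zeta$ is a uniform limit on $K_+\cup K_-$ of elements of this span. Letting $\eta\to0$, we see that $\mathbf 1_{\{N\cdot x>c\}}e_\zeta\in\mathcal X$ for every $c$. Approximation by step functions of $N\cdot x$ now gives $e_{\zeta+sN}\in\mathcal X$ for every $s\in\C$.

If $N\cdot\nabla Q(\zeta')\ne0$, then the polynomial $s\mapsto Q(\zeta'-sN)$ is nonconstant and has a root, so $e_{\zeta'}\in\mathcal X$. Such $\zeta'$ are dense in $\C^n$ because $N\notin\Gamma$. Thus $\mathcal X$ contains every exponential, and the Stone--Weierstrass theorem completes the proof.
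\end{proof}

To prove the lemma we need two classical facts. The first is Carlson's theorem \cite[\S5.8]{Titchmarsh}: a function which is holomorphic and $O(e^{C|z|})$ in a closed half-plane, and is $O(e^{-a|z|})$ on the boundary line for some $a>0$, vanishes identically. The second is that the nonsingular points of an irreducible complex algebraic variety form a dense connected manifold (see \cite{Mumford}). Consequently, an entire function either vanishes on $V$ or has a zero set in $V$ of complex dimension at most $n-2$.

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Choose $x_0\in\R^n$ with $N\cdot x_0=c$, and put
\[
G_\pm(\zeta)=\int_{K_\pm}e^{\zeta\cdot(x-x_0)}\ud\mu(x).
\]
These functions are entire, and $G_+=-G_-$ on $V$. We must show that $Z=\{\zeta\in V:G_+(\zeta)=0\}$ is all of $V$.

Fix $\omega\in\C^n$ with $Q_m(\omega)\ne0$. For any $\zeta_0\in\C^n$, the equation
\[
Q(\zeta_0+z\theta+s\omega)=0
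\]
has degree $m$ in $s$ and constant leading coefficient. Its roots are algebraic functions of $z$ with finitely many branch points. For large $b$ they can therefore be labelled as $m$ holomorphic functions on $\Im z\ge b$. As $z\to\infty$, the polynomial $z^{-m}Q(\zeta_0+z\theta+z\sigma\omega)$ in $\sigma$ converges to $Q_m(\theta+\sigma\omega)$, which has degree $m$ and vanishes at $\sigma=0$. By continuity of roots, one of our $m$ functions satisfies $s(z)=o(|z|)$. We obtain a holomorphic curve
\[
\zeta(z)=\zeta_0+z\theta+s(z)\omega=z\theta+o(|z|)\qquad(\Im z\ge b)
\]
lying in $V$.

The function $g(z)=G_+(\zeta(z))=-G_-(\zeta(z))$ is $O(e^{C|z|})$. On the line $z=t+ib$ we have, uniformly for $x\in B$,
\[
\Re\zeta(z)\cdot(x-x_0)=t(N\cdot x-c)+o(|t|).
\]
Using $G_+$ as $t\to-\infty$ and $G_-$ as $t\to+\infty$, we find that $g(t+ib)\ll e^{-\eta|t|/2}$. Carlson's theorem gives $g=0$, so the curve lies in $Z$.

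We have shown that for every $\zeta_0$, the $\sigma$-compact set $Z+\C\omega$ contains $\zeta_0+z\theta$ for all $z$ in a half-plane. By Fubini's theorem it has positive measure in $\C^n$. This is impossible if $\dim Z\le n-2$, and hence $Z=V$.
\end{proof}

\begin{remark}
The use of duality to prove Runge-type theorems is due to Malgrange \cite{Malgrange}. Lemma \ref{lem:jump} is a relative of John's theorem \cite{John} on compactly supported Cauchy data for nonhyperbolic equations.
\end{remark}

\section{Proofs of Theorem \ref{thm:sublevel} and Corollary \ref{cor:log}}

\subsection{Split polynomials}
We use induction on $k$ in \eqref{eq:split}, simultaneously for all convex open sets of diameter at most a fixed constant. We may start from $k=0$, where $|u|\ge1/|c|$ and the estimate is trivial.

Write $P(\xi)=p(v\cdot\xi)P_1(\xi)$, where $p(v\cdot\xi)$ is the last factor and $d=\deg p$. Let $u$ satisfy \eqref{eq:ineq}, and suppose that $E=\{x\in\Omega:|u|\le\eps\}$ has measure $\alpha>0$. Let $r$ be a small constant multiple of $\alpha$. By \eqref{eq:shift},
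\[
\int_{\Omega_r}\frac1r\int_0^r\mathbf 1_E(x+tv)\ud t\ud x\ge\frac\alpha2.
\]
For $\mathbf t=(t_0,\dots,t_d)$, let $E_{\mathbf t}$ be the set of $x\in\Omega_r$ such that $x+t_iv\in E$ for every $i$. H\"older's inequality shows that the average of $|E_{\mathbf t}|$ over $[0,r]^{d+1}$ is $\gg\alpha^{d+1}$. Tuples having two entries within $\eta$ of each other contribute $O(\eta/r)$ to this average. Taking $\eta$ to be a small multiple of $r\alpha^{d+1}$, we find an $\eta$-separated tuple with $|E_{\mathbf t}|\gg\alpha^{d+1}$.

With $c_i$ as in Lemma \ref{lem:divided}, put $\tilde u(x)=\sum_ic_iu(x+t_iv)$. Applying that lemma to $g(t)=(P_1(\partial)u)(x+tv)$ gives $P_1(\partial)\tilde u\ge1$ on $\Omega_r$. On $E_{\mathbf t}$ we have $|\tilde u|\ll\eps\alpha^{-C}$ for some $C=C(d)$. The inductive hypothesis now yields
\[
\alpha^{d+1}\ll(\eps\alpha^{-C})^{\delta(P_1)},
\]
which proves part (1).

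\subsection{Other polynomials}
Suppose that every irreducible complex factor of $P$ is a polynomial in one real linear form. Grouping parallel forms gives \eqref{eq:split} with complex $c$ and monic complex $p_j$. Since $P$ is real, unique factorization shows that $c$ and the $p_j$ are real. So if $P$ is not split, it has a factor $Q$ to which Proposition \ref{prop:dense} applies.

Let $c_\beta\xi^\beta$ be a nonzero term of $P$ of least degree. Then
\begin{equation}\label{eq:particular}
w(x)=\frac{x^\beta}{c_\beta\,\beta!}\quad\text{satisfies}\quad P(\partial)w=1.
\end{equation}
By Proposition \ref{prop:dense} there are exponential sums $h_l$ with $P(\partial)h_l=0$ which converge to $w$ in measure on $\Omega$. The functions $u_l=w-\Re h_l$ satisfy $P(\partial)u_l=1$ on $\R^n$ and tend to zero in measure on $\Omega$. This proves part (2). \qed

\subsection{Proof of Corollary \ref{cor:log}}
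If $P$ is split, then the zero set of $u$ is null, and the integral is at most
\[
\sum_{l\ge0}S_P(2^{-l}\eps)\log(2^{l+1}/\eps)\ll\eps^{\delta(P)/2}.
\]
Otherwise the supremum is at least $|\Omega|\log(1/\eps')$ for every $0<\eps'\le\eps$. \qed

\section{Proof of Theorem \ref{thm:vdc}}

We first prove decay under (i)--(iii), in two cases. We may assume that $\lambda$ is large. After multiplying $u$ by a constant, we may also assume that $c=1$.

\subsection{A factor of degree at least two}
Suppose that $d=\deg p_1\ge2$. We begin with $k=1$. By Fubini's theorem it suffices to bound $\int_Je^{i\lambda g}$, where $p_1(\partial)g\ge1$ on an interval $J$ of bounded length. We use the notation of Section \ref{sec:ode} for $p=p_1$. After subdividing and translating, we may take $J\subset[0,r_0]$.

Put $z=D_1g=g'/w_0$, so that $z'=w_1D_2g$. Since $D_dg>0$, Rolle's theorem shows that $D_2g$ has at most $d-2$ zeros. Thus $J$ is a union of at most $d-1$ intervals on which $z$ is monotone.

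Write $p_1(t)=tq(t)$. Then $q(\partial)g'\ge1$, so Theorem \ref{thm:sublevel} gives $|\{|z|\le\tau\}|\ll\tau^{\delta(q)}$. The rest of $J$ consists of $O(1)$ intervals. On each of them, $1/g'=1/(w_0z)$ has supremum norm and total variation $O(1/\tau)$, so integration by parts bounds its contribution by $O(1/(\lambda\tau))$. The choice $\tau=\lambda^{-1/2}$ gives a power saving.

For $k>1$, write $P(\xi)=p_k(v_k\cdot\xi)P_1(\xi)$ and assume the result for $P_1$. Since $p_k(0)=0$, we may apply Lemma \ref{lem:difference} with $p=p_k$, $U=\Omega_{2r}$ and $G(x,t)=\lambda u(x+tv_k)$. Let $\tilde u(x)=\sum_i\pm u(x+t_iv_k)$ be the resulting combination. Part (a), applied to $t\mapsto(P_1(\partial)u)(x+tv_k)$, gives $P_1(\partial)\tilde u\ge r^C$ on $\Omega_{2r}$. By \eqref{eq:shift}, part (b) and the inductive hypothesis,
\[
\left|\int_\Omega e^{i\lambda u}\ud x\right|^{2^{\deg p_k}}\ll\left|\int_{\Omega_{2r}}e^{i\lambda\tilde u}\ud x\right|+r\ll(\lambda r^C)^{-\delta(P_1)}+r.
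\]
Taking $r=\lambda^{-1/(2C)}$ completes the induction.

\subsection{Linearly dependent directions}
In the remaining case $p_j(t)=t$ for every $j$. After reordering, $v_k=\sum_{j=1}^mc_jv_j$ with $m=k-1$. For small $r$ and $x\in\Omega_{mr}$, define
\[
g(s)=u\Big(x+r\sum_{j=1}^ms_jv_j\Big),\qquad s\in[0,1]^m.
\]
Then $f=\partial_1\cdots\partial_m\big(\sum_jc_j\partial_j\big)g$ satisfies $f\ge r^{m+1}$. For $a,b\in[0,1]^m$ let
\[
W(a,b)=\int_{a_1}^{b_1}\!\!\cdots\int_{a_m}^{b_m}\partial_1\cdots\partial_mg(s)\ud s,
\]
which is the alternating sum of $g$ over the vertices of a box. Interchanging $a_j$ and $b_j$ changes the sign of $W$. Hence $m$ applications of the Cauchy--Schwarz inequality give
\[
\left|\int_{[0,1]^m}e^{i\lambda g}\ud s\right|^{2^m}\le\int_{[0,1]^{2m}}e^{i\lambda W}\ud a\ud b\ll\left|\int_\Delta e^{i\lambda W}\ud a\ud b\right|+r,
\]
where $\Delta\subset[0,1]^{2m}$ is the convex polytope on which $b_j-a_j\ge r$ for every $j$.

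Consider the constant vector field $T=\sum_jc_j(\partial_{a_j}+\partial_{b_j})$, which translates the box. On $\Delta$ we have
\[
M:=TW=\int_{a_1}^{b_1}\!\!\cdots\int_{a_m}^{b_m}f(s)\ud s\ge r^{2m+1}.
\]
Since $f>0$, the function $1/M$ is monotone in each of its $2m$ variables separately. It follows that $\int_\Delta|T(1/M)|\ll\sup_\Delta(1/M)$. The divergence theorem now gives
\[
\int_\Delta e^{i\lambda W}\ud a\ud b=\frac1{i\lambda}\int_\Delta\frac{T(e^{i\lambda W})}{M}\ud a\ud b\ll\frac1{\lambda r^{2m+1}}.
\]
Take $r=\lambda^{-1/(2m+2)}$. Integrating over $x$ and using \eqref{eq:shift}, we obtain $I_P(\lambda)\ll r^{1/2^m}$.

\subsection{Necessity of the three conditions}
If (i) fails, then Theorem \ref{thm:sublevel} provides admissible functions tending to zero in measure. Thus $I_P(\lambda)=|\Omega|$ for every $\lambda$.

Suppose that (i) holds but $p_j(0)\ne0$ for some $j$. Choose orthonormal coordinates $x=(x',x_n)$ in which $v_j$ is the last basis vector. No other $v_i$ is parallel to $v_j$, so $P(\xi',0)$ is not the zero polynomial. As in \eqref{eq:particular}, there is a polynomial $g(x')$ with $P(\partial)g=1$. If $g$ is constant, then $I_P(\lambda)=|\Omega|$. Otherwise, let $\rho$ be a nonzero real solution of $p_j(\partial)\rho=0$, scaled so that $|\rho(x_n)|\le1$ on $\Omega$, and put
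\[
u(x)=g(x')+\frac1\lambda\,\rho(x_n)\cos\frac{\lambda g(x')}2.
\]
The second term is annihilated by $p_j(\partial_n)$, so $P(\partial)u=1$. In terms of Bessel functions,
\[
e^{i\lambda u(x)}=\sum_{l\in\Z}i^lJ_l(\rho(x_n))\,e^{i(l+2)\lambda g(x')/2},
\]
and the series converges uniformly in $x\in\Omega$ and $\lambda$. Since $\nabla g\ne0$ almost everywhere, the Riemann--Lebesgue lemma shows that the integral of each term with $l\ne-2$ tends to zero. Hence
\[
\int_\Omega e^{i\lambda u}\ud x\longrightarrow-\int_\Omega J_2(\rho(x_n))\ud x\qquad(\lambda\to\infty).
\]
The limit is nonzero, because $J_2(y)>0$ for $0<|y|\le1$.

Finally, suppose that (i) and (ii) hold but (iii) fails. After a linear change of variables $P(\partial)=\partial_1\cdots\partial_k$. This is the case excluded in \cite{CCW}, and we give a counterexample for completeness. Fix $\lambda$ and take $h>0$ with $h^k<2\pi/\lambda$. Let $\psi$ be a smooth nondecreasing function which equals $\lfloor t\rfloor$ outside the $h$-neighbourhood of $\Z$. Then
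\[
u(x)=x_1\cdots x_k+\Big(\frac{2\pi}\lambda-h^k\Big)\prod_{j=1}^k\psi(x_j/h)
\]
satisfies \eqref{eq:ineq}. Outside a subset of $\Omega$ of measure $O(h)$,
\[
\lambda u\equiv\lambda\Big(x_1\cdots x_k-\prod_{j=1}^kh\lfloor x_j/h\rfloor\Big)=O(\lambda h)\pmod{2\pi}.
\]
Letting $h\to0$ gives $I_P(\lambda)=|\Omega|$. \qed

\section{Proof of Theorem \ref{thm:variable}}

It suffices to find, inside any given nonempty open subset of $O$, a nonempty open set $U$ on which (A) or (B) holds. We may therefore pass to smaller open sets freely. Subject to this, both properties are preserved by changes of coordinates, and by multiplying $L$ on either side by nonvanishing smooth functions. The estimate in (A) follows from the normal form and Theorem \ref{thm:sublevel}.

We start with a sufficient condition for (B). Write $x=(x_1,x')$.

\begin{lemma}\label{lem:layers}
Suppose that near the closure of a box $U$ we have $L=a\partial_1^2+b\partial_1+L'$, where $a>0$ and $L'$ contains no derivatives in $x_1$. Suppose also that, for some smooth $\psi(x')$, we have $e^{-K\psi}L'e^{K\psi}\to+\infty$ uniformly on $U$ as $K\to\infty$. Then \textup{(B)} holds on $U$.
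\end{lemma}

\begin{proof}
Let $h$ be small, let $\eta=h^2$, and put $M=1/\inf_Ua$. Choose a smooth $h$-periodic function $u_0(x_1)$ which equals $M(x_1-h/2)^2$ on $[\eta/2,h-\eta/2]$. Where $\operatorname{dist}(x_1,h\Z)\ge\eta/2$, we have $|u_0|\le Mh^2$ and $Lu_0\ge2-O(h)\ge1$.

Let $\chi(x_1)$ be $h$-periodic, equal to $\exp(-1/(\eta^2-x_1^2))$ for $|x_1|<\eta$ and to zero on $[\eta,h-\eta]$. Near the ends of each bump, $\chi''$ is positive and $\chi'=o(\chi'')$. Hence $a\chi''+b\chi'\ge-C_h\chi$ on $U$ for some constant $C_h$. For large $K$ it follows that $L(\chi e^{K\psi})\ge\chi e^{K\psi}$.

The right side is nonnegative, and is bounded away from zero where $\operatorname{dist}(x_1,h\Z)\le\eta/2$. So $u=u_0+M'\chi e^{K\psi}$ satisfies $Lu\ge1$ on $U$ when $M'$ is large. Finally, $|u|\le Mh^2$ outside a set of measure $O(h)$.
\end{proof}

Let $\sigma$ be the symmetric bilinear form on covectors given by the second order coefficients of $L$. Working near a point where its rank is maximal, we may assume that its signature is constant. There are three cases.

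\subsection{Two eigenvalues of the same sign}
Replacing $L$ by $-L$ if necessary, we may assume that $\sigma$ is positive definite on a plane $\Pi$ of covectors at some point. Choose a function $x_1$ whose differential there is a nonzero element of $\Pi$. Complete it to a coordinate system by first integrals $x_2,\dots,x_n$ of the vector field $f\mapsto\sigma(\mathrm dx_1,\mathrm df)$. Then $L$ has no terms $\partial_1\partial_j$ with $j\ge2$. The span of $\mathrm dx_2,\dots,\mathrm dx_n$ meets $\Pi$ in a line, so some linear function $\psi(x')$ has $\sigma(\mathrm d\psi,\mathrm d\psi)>0$ near our point. Lemma \ref{lem:layers} gives (B).

\subsection{Rank at most one}
If $\sigma=0$, then on some open set $L$ is multiplication by a nonvanishing function, or has the form $\partial_1+c$ in suitable coordinates. In the latter case an integrating factor gives (A).

If $\sigma$ has rank one, then in suitable coordinates
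\[
\pm L=\partial_1^2+\sum_{j=1}^nb_j\partial_j+c.
\]
If some $b_j$ with $j\ge2$ is nonzero at a point, then Lemma \ref{lem:layers} applies near that point with $\psi=x_j$ or $\psi=-x_j$. Otherwise $L$ is an ordinary differential operator with parameters $x'$. Choose smooth local solutions $y_0>0$ and $y_1$ of $Ly=0$ with nonzero Wronskian, and take $t=y_1/y_0$ as the first coordinate. The operator $u\mapsto L(y_0u)$ involves only $\partial_t$ and annihilates $1$ and $t$. It is therefore a nonvanishing multiple of $\partial_t^2$, and (A) holds.

\subsection{One positive and one negative eigenvalue}
Locally $L=XY+Z+c$, where $X,Y,Z$ are smooth vector fields and $X,Y$ are pointwise linearly independent. We assume that (B) holds on no nonempty open subset, and deduce (A).

Choose $\phi$ with $Y\phi=0$ and $X\phi\ne0$, and define the transport operator $Ta=(X\phi)Ya+(Z\phi)a$. As in the classical theory of progressing waves, every smooth $F:\R\to\R$ satisfies
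\begin{equation}\label{eq:wave}
L\big(aF(\phi)\big)=(La)F(\phi)+(Ta)F'(\phi).
\end{equation}
We claim that $Ta=0$ implies $La=0$. If not, then after scaling $a$ we have $La\ge2$ on a small open set. Solve $Ta_1=La$ there, and put
\[
u=a\big(1-G'(\phi)\big)+a_1G(\phi).
\]
By \eqref{eq:wave}, $Lu=La+(La_1)G(\phi)$. Take $G(s)=hG_0(s/h)$, where $G_0$ is smooth and $1$-periodic, with $G_0'=1$ outside the $\eta$-neighbourhood of $\Z$. For small $h$ we have $Lu\ge1$, and $u=O_\eta(h)$ outside a set of measure $O(\eta)$. This gives (B), and the claim follows.

Fix a positive solution $a$ of $Ta=0$. If $Yf=0$, then $T(af)=0$ and so $L(af)=0$. Exchanging the roles of $X$ and $Y$, we also find $b>0$ such that $L(bf)=0$ whenever $Xf=0$. Replacing $L$ by $a^{-1}La$ and $b$ by $b/a$, we arrive at
\begin{equation}\label{eq:kill}
Lf=0\ \text{ if }Yf=0,\qquad L(bf)=0\ \text{ if }Xf=0.
\end{equation}
The first property forces $L=(X+\alpha)Y$ for some function $\alpha$. When $Xf=0$, the second gives
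\[
0=L(bf)-fLb=(X+\alpha)(bYf)=b\big([X,Y]+\kappa Y\big)f,\qquad\kappa=\alpha+\frac{Xb}b.
\]
Thus $[X,Y]+\kappa Y$ is a multiple of $X$, and the plane field spanned by $X$ and $Y$ is integrable.

Take $n-2$ independent first integrals of this plane field as $x_3,\dots,x_n$. Take $x_1=\phi$, and choose $x_2$ with $Xx_2=0$ and $Yx_2\ne0$. In these coordinates $X$ and $Y$ are multiples of $\partial_1$ and $\partial_2$. After dividing $L$ by a nonvanishing function we may assume that $X=\partial_1$ and $Y=\partial_2$, and \eqref{eq:kill} still holds. Repeating the last computation now gives $\kappa=0$, that is,
\[
Lu=b\,\partial_1(b^{-1}\partial_2u).
\]
The equation $Lb=0$ becomes $\partial_1\partial_2\log b=0$. Hence $b=b_1b_2$ locally, with $\partial_2b_1=\partial_1b_2=0$. We conclude that $Lu=b_1\,\partial_1\partial_2(u/b_1)$, which is (A). \qed

\end{document}
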